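\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\phi{\varphi}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Cutting arcs for fibred knots and homogeneous links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fibre surface of a fibred knot contains either no or infinitely many cutting arcs that preserve fibredness, unless the knot or its mirror image comes from a simple plane curve singularity. Among non-trivial fibred links with a homogeneous diagram, the number of such arcs is finite exactly for the links of simple singularities, their mirror images and the sums of two Hopf links. This answers a question of Misev on positive braids. We also settle the finiteness problem for all hyperbolic and Seifert fibred links, where further exceptions appear.
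\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset S^3$ be the fibre surface of a fibred link. A properly embedded arc in $S$ {\em preserves fibredness} if cutting along it produces another fibre surface. We write $\A(S)$ for the set of these arcs, up to isotopies that may move the endpoints along $\partial S$. The basic examples are the {\em Hopf arcs}, along which a Hopf band of either sign can be deplumbed.

Buck, Ishihara, Rathbun and Shimokawa \cite{BIRS} described $\A(S)$ in terms of the monodromy and found it to be finite for the torus links $T(2,n)$. Misev \cite{Mi1} proved that, among torus links and positive tree-like Hopf plumbings, $\A(S)$ is finite exactly for the {\em $ADE$ links}, the links of the simple plane curve singularities $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. He asked whether the same holds among all non-split prime positive braid links. It does, and neither positivity nor the braid is needed.

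\begin{theorem}\label{thm:discs}
Let $S\subset S^3$ be a fibre surface, other than a disc, that can be cut into discs along disjoint Hopf arcs. Then $\A(S)$ is finite if and only if $\partial S$ is an $ADE$ link, the mirror image of one, or a connected sum of two Hopf links.
\end{theorem}

\begin{corollary}\label{cor:homogeneous}
The conclusion of Theorem~\ref{thm:discs} holds for tree-like Hopf plumbings with arbitrary signs, and for all non-trivial fibred links with a homogeneous diagram. The latter include the non-trivial non-split positive braid links and the non-trivial fibred links that are positive or alternating.
\end{corollary}

For knots, a single arc is all that has to be assumed.

\begin{theorem}\label{thm:knots}
Let $S\subset S^3$ be the fibre surface of a knot $K$, and suppose that $\A(S)$ is not empty. Then $\A(S)$ is finite if and only if $K$ or its mirror image is $T(2,n)$, $T(3,4)$ or $T(3,5)$.
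\end{theorem}

One might expect the same dichotomy for all prime links. This is false, and the next theorem lists the exceptions among hyperbolic and Seifert fibred links. The link of a polynomial is its zero set in $S^3\subset\C^2$. A factor $\bar x$ in place of $x$ reverses the orientation of the component $\{x=0\}$.

\begin{theorem}\label{thm:links}
Let $S\subset S^3$ be a fibre surface with pseudo-Anosov or periodic monodromy, and suppose that $\A(S)$ is not empty. Then $\A(S)$ is finite if and only if, up to mirror image, one of the following holds:
\begin{enumerate}
\item[(a)] $\partial S$ is an $ADE$ link;
\item[(b)] $S$ is a pair of pants;
\item[(c)] $\partial S$ is the link of $\bar x(x^{n-2}-y^2)$ with $n\geq5$, or of
\[ \bar x(x^2-y^3),\qquad \bar x\bar y(x^2-y^5),\qquad \bar x\bar y(x^3-y^4). \]
\end{enumerate}
All links in {\rm(c)} are fibred, and their fibres contain Hopf arcs.
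\end{theorem}

These results rest on a statement about open books of arbitrary closed oriented three-manifolds. Its terms are recalled in Section~\ref{sec:symmetries}.

\begin{theorem}\label{thm:general}
Let $(S,\phi)$ be an open book with $\chi(S)<0$ and $\A(S)$ finite. Then every arc of $\A(S)$ lies in a periodic piece $P$ of triangle type. Suppose that the periodic map on $P$ has order $N$ and that $\phi$ has twist $\pm1/N$ at some component of $\partial P\cap\partial S$. Then either $P$ is planar or, once all boundary circles are collapsed to points, this map is topologically conjugate to the monodromy of an $ADE$ link.
\end{theorem}

Arcs were moved by powers of the monodromy already by Coward and Lackenby \cite[Section~3]{CL}, for hyperbolic knots, and by Misev \cite[Theorem~3]{Mi1}. The difficulty is that an arc in a periodic piece has a finite orbit. There we make arcs spiral around a closed curve, as Misev does for torus links. Our curves come from rational numbers in an interval determined by the monodromy, and the $ADE$ list appears when this interval fits between two neighbouring Farey fractions. For the converse, we replace the case analysis of \cite{Mi1} by a compactness argument. It uses the definiteness of the Seifert form, which served in \cite{Mi2} to count homology classes of Hopf bands.

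We do not obtain a classification of all links. For satellite links with several components that are not covered by Theorem~\ref{thm:discs}, we only have the restrictions of Theorem~\ref{thm:general}, and further finite cases do exist (Remark~\ref{rem:satellite}). In particular, we leave open whether such a link can bound a prime plumbing of positive Hopf bands with finite $\A(S)$.

\subsection*{Plan of the article}
Section~\ref{sec:symmetries} recalls the criterion of \cite{BIRS} and reduces the problem to periodic maps of triangle type. Section~\ref{sec:triangle} gives a model for these maps, constructs infinite families of Hopf arcs in it and proves Theorem~\ref{thm:general}. The finite cases are treated in Section~\ref{sec:finite}. The remaining statements are deduced in Section~\ref{sec:proofs}.

\section{Cutting arcs and symmetries of the monodromy}\label{sec:symmetries}

Let $(S,\phi)$ be an open book, with $\phi$ the identity on $\partial S$. Put an arc $\alpha$ and its image $\phi(\alpha)$ in minimal position, keeping the endpoints fixed. The arc is {\em alternating} if $\phi(\alpha)$ turns to the right of $\alpha$ at both ends, or to the left at both ends. By \cite[Theorem~1]{BIRS}, $\alpha$ preserves fibredness if and only if
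\begin{itemize}
\item $\alpha$ is alternating and its interior is disjoint from $\phi(\alpha)$, or
\item $\alpha$ is not alternating and its interior meets $\phi(\alpha)$ exactly once.
\end{itemize}
The arcs of the first kind are precisely the Hopf arcs \cite[Theorem~2.3]{CL}. It follows that $\A(S)$ is invariant under every mapping class that commutes with $\phi$. Note also that an arc of $\A(S)$ never separates $S$, because fibres are connected.

Suppose that $\chi(S)<0$. The Nielsen--Thurston theorem (see \cite{FM}) provides a $\phi$-invariant multicurve $C$, possibly empty and without peripheral components, that cuts $S$ into periodic and pseudo-Anosov {\em pieces}. A piece $P$ that meets $\partial S$ is invariant. If it is periodic, we arrange that $\phi$ agrees on $P$, outside collars of $\partial P$, with a map $f$ of finite order $N$. The collar of a component $B$ of $\partial P\cap\partial S$ then has coordinates $(x,t)\in\R/N\Z\times[0,1]$, with $B=\{t=0\}$, in which
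\[ \phi(x,t)=(x+kt,t) \]
for an integer $k$ prime to $N$. We call $k/N$ the {\em twist} at $B$. With the appropriate direction of $x$, it is the fractional Dehn twist coefficient of \cite{HKM}.

\begin{definition}
The {\em special points} of the orbifold $P/f$ are its cone points and its boundary circles. We say that $P$ and $f$ are of {\em triangle type} if $P/f$ is a sphere with three special points.
\end{definition}

\begin{proposition}\label{prop:reduction}
If $\chi(S)<0$ and $\A(S)$ is finite, then every arc $\alpha\in\A(S)$ can be isotoped into a periodic piece of triangle type.
\end{proposition}

\begin{proof}
The orbit of $\alpha$ under any mapping class commuting with $\phi$ is finite. The product of the right-handed Dehn twists along the components of $C$ is such a class, and an arc that meets $C$ essentially has an infinite orbit under it. So $\alpha$ lies in a piece $P$, where it is essential. Essential arcs have infinite orbits under pseudo-Anosov maps, so $P$ is periodic.

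Suppose that $P$ is not of triangle type. Removing the cone points from $P/f$ leaves a surface of negative Euler characteristic that is not a three-holed sphere. It therefore carries a pseudo-Anosov class, which we represent by a map $h$ that is the identity on the collars of the boundary. A power of $h$ fixes the cone points and the homomorphism to $\Z/N$ that defines the covering. A further power thus lifts to a map $\tilde h$ of $P$ that commutes with $f$ and is the identity on the collars of $\partial P$. The class of $\tilde h$ is pseudo-Anosov, since the lifted foliations have at least two prongs at every point over a cone point. Extended by the identity, $\tilde h$ commutes with $\phi$ and gives $\alpha$ an infinite orbit. This is a contradiction.
\end{proof}

\section{Monodromies of triangle type}\label{sec:triangle}

In this section, $P$ is a piece of triangle type with periodic map $f$ of order $N$, and $B\subset\partial P\cap\partial S$ is a component with twist $\pm1/N$. We direct the coordinate $x$ so that $k=1$.

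\subsection*{A polygon model}
The following is a special case of the description of periodic maps by t\^ete-\`a-t\^ete graphs, due to A'Campo and Graf \cite{Gr}. Collapse each component of $\partial P\setminus B$ to a point and call the result $\bar P$. The quotient $\bar P/f$ is a disc with two marked points $v_1,v_2$. The preimage of a segment from $v_1$ to $v_2$ is a graph with $N$ edges $e_i=f^i(e_0)$, $i\in\Z/N$.

Cutting $\bar P$ along this graph gives an annulus, bounded by $B$ and by a $2N$-gon. We extend the angular coordinate $x\in\R/N\Z$ over this annulus so that $f$ adds $1$ to it, and call the segments $x=\text{const}$ {\em radial}. Each edge $e_i$ gives rise to two sides $L_i$ and $R_i$ of the polygon. We normalise so that
\[ L_i \text{ has its midpoint at } i,\qquad R_i \text{ has its midpoint at } i-a+\tfrac12, \]
where $a\in\{1,\dots,N\}$ does not depend on $i$. Put $b=N+1-a$.

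The two neighbours of $L_i$ are $R_{i+a}$, across a corner over $v_1$, and $R_{i+a-1}$, across a corner over $v_2$. So the boundary of the disc $\bar P/f$, and loops around $v_1$ and $v_2$ that turn in the same sense, correspond to the deck transformations $f$, $f^a$ and $f^b$. The unordered pair $\{a,b\}$ therefore determines $(\bar P,f)$ up to homeomorphism. If $a=1$ or $b=1$, then $\bar P$ is a disc.

\begin{lemma}\label{lem:hopf}
Let $\alpha\subset S$ be an arc with both ends on $B$. Suppose that it meets the collar of $B$ in two radial segments whose distance in $\R/N\Z$ is greater than $1$, and that it is disjoint from $\phi(\alpha)$ outside this collar. Then $\alpha$ is a Hopf arc.
\end{lemma}

\begin{proof}
In the collar, $\phi(\alpha)$ consists of two segments that start at the ends of $\alpha$ and advance by $1$ in the same direction. Neither of them reaches the other radial segment.
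\end{proof}

Let $\alpha_i$ be the arc formed by the radial segments from $B$ to the midpoints of $L_i$ and $R_i$. Its ends divide $B$ into intervals of lengths $a-\frac12$ and $b-\frac12$, and $f(\alpha_i)=\alpha_{i+1}$. By Lemma~\ref{lem:hopf}, the $\alpha_i$ are Hopf arcs whenever $a,b\geq2$.

\begin{proposition}\label{prop:infinite}
Suppose that there are integers $u,j$ with
\begin{equation}\label{eq:fraction}
\frac{a-1}{N}<\frac uj<\frac aN,\qquad 0<j\leq\frac N2 .
\end{equation}
Then $P$ contains infinitely many Hopf arcs that are pairwise distinct in $H_1(S,\partial S)$.
\end{proposition}

\begin{proof}
We may assume that $u$ and $j$ are coprime. Condition \eqref{eq:fraction} excludes $a=1$ and $a=N$, so $a,b\geq2$. For $t\in\Z$, set
\[ i_t=\lfloor tNu/j\rfloor . \]
Since $a-1<Nu/j<a$, every step $i_{t+1}-i_t$ equals $a-1$ or $a$, and both values occur. Modulo $N$, the sequence has period $j$ and runs through the set
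\[ E=\{\lfloor sN/j\rfloor : 0\leq s<j\}\subset\Z/N. \]
As $N/j\geq2$, this set has $j$ elements and is disjoint from $E+1$.

For each $t$, the side $R_{i_{t+1}}$ is a neighbour of $L_{i_t}$. Join their midpoints by a short path that cuts off the corner between them. These $j$ paths form a simple closed curve $c\subset P$, away from the collars, that crosses the edges $e_i$ with $i\in E$ and no others. The curve $f(c)$ crosses the edges indexed by $E+1$. Every corner is adjacent to just one side $L_i$, so $c$ and $f(c)$ use different corners. Hence they are disjoint.

Choose $t$ with $i_t-i_{t-1}\neq i_{t+1}-i_t$, and put $i=i_t$ and $\alpha=\alpha_i$. The curve $c$ arrives at the midpoint of $e_i$ around one end of that edge and leaves around the other end. It therefore crosses $\alpha$, exactly once. On the other hand, $i\notin E+1$ and $i+1\notin E$, so that
\[ \alpha\cap\phi(c)=\emptyset,\qquad \phi(\alpha)\cap c=\emptyset . \]
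Write $T_c$ for the Dehn twist along $c$. The twists $T_c$ and $T_{\phi(c)}$ commute, and the homeomorphism $T_c^nT_{\phi(c)}^n$ takes the pair $(\alpha,\phi(\alpha))$ to
\[ \bigl(T_c^n(\alpha),\,T_{\phi(c)}^n\phi(\alpha)\bigr)=\bigl(T_c^n(\alpha),\,\phi(T_c^n(\alpha))\bigr). \]
So $T_c^n(\alpha)$ is a Hopf arc for every $n$. Its homology class is $[\alpha]\pm n[c]$. Closing up $\alpha$ along $B$ gives a curve that meets $c$ once, so $[c]$ has infinite order in $H_1(S,\partial S)$.
\end{proof}

\begin{lemma}\label{lem:farey}
Suppose that $2\leq a\leq b$ and that \eqref{eq:fraction} has no solution. Then $a=2$, or $b=a+1$, or $(a,b)$ is one of $(4,6)$, $(4,9)$, $(6,10)$.
\end{lemma}

\begin{proof}
Assume $a\geq3$, so that $N\geq5$. The open interval $I=(\frac{a-1}N,\frac aN)$ does not contain $\frac12$, so it lies in $[0,\frac12]$. It is enclosed by two neighbours $\frac us<\frac{u'}{s'}\leq\frac12$ of the Farey sequence of order $\lfloor N/2\rfloor$. Their distance is $1/ss'$, and $s+s'$ exceeds the order. Thus
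\[ ss'\leq N<2(s+s'),\qquad\text{and so}\qquad (s-2)(s'-2)<4 . \]
This leaves four possibilities.

If $s=1$, then $a\leq N/\lfloor N/2\rfloor<3$, which we excluded.

If $s'=2$ and $s\geq3$, then $\frac{a-1}N\geq\frac12-\frac1{2s}$. This gives
\[ 2\leq N-2a+2\leq N/s<2+4/s. \]
Either $N=2a$, which means $b=a+1$, or $N=2a+1$, $s=3$ and $N=9$. In the latter case $(a,b)=(4,6)$.

If $I\subset(\frac14,\frac13)$, then $N\in\{12,13\}$. Only $N=12$ admits an integer $a$, and $(a,b)=(4,9)$.

If $I\subset(\frac13,\frac25)$, then $N=15$ and $(a,b)=(6,10)$.
\end{proof}

\subsection*{Monodromy of Seifert links}
The links in this subsection are classical; see \cite{BM,EN}. Fix coprime $p,q\geq1$ and let the unit circle act on $S^3$ by $t\cdot(x,y)=(t^qx,t^py)$. Consider
\begin{equation}\label{eq:F}
F=x^{m_1}y^{m_2}(x^p-y^q),\qquad m_1,m_2\in\{-1,0,1\},
\end{equation}
where $x^{-1}$ and $y^{-1}$ stand for $\bar x$ and $\bar y$. We require $m_1\neq0$ if $p=1$, and $m_2\neq0$ if $q=1$. The action multiplies $F$ by $t^N$, where
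\[ N=pq+m_1q+m_2p . \]
Assume $N\geq2$. Then $F/|F|$ fibres the complement of the link of $F$. The monodromy is periodic, with $f$ the action of $e^{2\pi i/N}$. The orbit space is a sphere with coordinate $z=x^p/y^q$, and the special points are $0$, $1$ and $\infty$. The component $B=\{x^p=y^q\}$ is a regular orbit, so its twist is $\pm1/N$.

To compute $a$, note that a loop in $S^3$ along which $F$ has degree $d$ projects to a loop with deck transformation $f^{-d}$. A meridian of $B$ has $d=1$ and projects to the boundary of $\bar P/f$, traversed negatively. Choose integers $r,s$ with $qs-pr=1$. The loop $t\mapsto(\varepsilon t^{-r},\sqrt{1-\varepsilon^2}\,t^{-s})$ projects to a small positive loop around $v_1=\{z=0\}$, and has $d=-m_1r-(m_2+q)s$. Hence
\begin{equation}\label{eq:a}
a\equiv m_1r+(m_2+q)s \pmod N .
\end{equation}
Table~\ref{table} records the values that we need. Its upper part contains all $ADE$ links except the Hopf link $A_1$. Its lower part consists of the links of Theorem~\ref{thm:links}(c); the first two rows there correspond to $n=p+2$ and $n=2p+2$.

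\begin{table}[h]
\begin{tabular}{l|l|l|l}
$F$ & type & $N$ & $\{a,b\}$\\ \hline\hline
$x^2-y^q$, \ $q\geq3$ odd & $A_{q-1}$ & $2q$ & $\{q,q+1\}$\\
$x(x-y^q)$, \ $q\geq2$ & $A_{2q-1}$ & $2q$ & $\{2,N-1\}$\\
$x(x^p-y^2)$, \ $p\geq3$ odd & $D_{p+2}$ & $2p+2$ & $\{p+1,p+2\}$\\
$xy(x-y^q)$, \ $q\geq1$ & $D_{2q+2}$ & $2q+1$ & $\{2,N-1\}$\\
$x^3-y^4$ & $E_6$ & $12$ & $\{4,9\}$\\
$x(x^2-y^3)$ & $E_7$ & $9$ & $\{4,6\}$\\
$x^3-y^5$ & $E_8$ & $15$ & $\{6,10\}$\\ \hline
$\bar x(x^p-y^2)$, \ $p\geq3$ odd & & $2p-2$ & $\{p-1,p\}$\\
$\bar xy(x^p-y)$, \ $p\geq2$ & & $2p-1$ & $\{2,N-1\}$\\
$\bar x(x^2-y^3)$ & & $3$ & $\{2,2\}$\\
$\bar x\bar y(x^2-y^5)$ & & $3$ & $\{2,2\}$\\
$\bar x\bar y(x^3-y^4)$ & & $5$ & $\{2,4\}$
\end{tabular}
\vspace{1ex}
\caption{The exceptional Seifert links.\label{table}}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first assertion is Proposition~\ref{prop:reduction}. If $P$ is not planar, then $a,b\geq2$. Exchanging $v_1$ and $v_2$ if necessary, we have $a\leq b$. By Proposition~\ref{prop:infinite}, the pair $(a,b)$ is one of those in Lemma~\ref{lem:farey}. Each of them occurs in the upper part of Table~\ref{table}.
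\end{proof}

\section{The finite cases}\label{sec:finite}

The links of Theorem~\ref{thm:links}(c) do not have right-veering monodromy, so we must also control arcs that cross their image. We prove more than is needed. Below, $i(\cdot,\cdot)$ is the geometric intersection number up to free isotopy, $\langle\cdot,\cdot\rangle$ is the algebraic one, and $\hat S$ is the closed surface obtained by collapsing the boundary circles of $S$.

\begin{proposition}\label{prop:finite}
Let $\chi(S)<0$, and let $f\colon S\to S$ be a periodic map of triangle type that preserves every boundary component. Suppose that
\begin{equation}\label{eq:anisotropic}
\langle w,f_*w\rangle\neq0\quad\text{for all non-zero } w\in H_1(\hat S,\Z).
\end{equation}
Then, for every $m$, only finitely many arcs $\alpha$ satisfy $i(\alpha,f(\alpha))\leq m$.
\end{proposition}

\begin{proof}
Give $S$ an $f$-invariant hyperbolic metric with geodesic boundary. Geodesics and measured laminations are taken in the interior of $S$. A hyperbolic sphere with three special points carries no non-zero measured lamination. So $f$ does not preserve the support of any such lamination on $S$, since otherwise averaging the measure would produce one in the quotient.

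We first show that no simple closed geodesic $c$ is disjoint from $f(c)$. By \eqref{eq:anisotropic}, such a curve would vanish in $H_1(\hat S,\Z)$, and hence separate $S$. The side of $c$ that does not contain $f(c)$ is disjoint from a side of $f(c)$. Call the former $W$. The image $f(W)$ has the same area as $W$, so it cannot properly contain $W$. Therefore $W\cap f(W)=\emptyset$. Since $f$ preserves each boundary component, $W$ contains none of them, and so it has positive genus. But then $W$ contains a non-separating curve that is disjoint from its image, contrary to \eqref{eq:anisotropic}.

Now suppose that infinitely many arcs satisfy $i(\alpha,f(\alpha))\leq m$. For each of them, take a regular neighbourhood of the union of $\alpha$ and the boundary circles that it touches. This is a pair of pants. Let $c(\alpha)$ be the multicurve formed by its non-peripheral boundary curves. A pair of pants contains only finitely many arcs, so $\alpha\mapsto c(\alpha)$ is finite-to-one. Moreover $i(c(\alpha),f(c(\alpha)))\leq4m+4$.

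We obtain multicurves $c_n$ whose lengths $\ell_n$ tend to infinity while $i(c_n,f(c_n))$ stays bounded. The space of projective measured laminations is compact and the intersection number is continuous (see \cite{FLP}). So a subsequence of $c_n/\ell_n$ converges to a measured lamination $\mu\neq0$ with $i(\mu,f(\mu))=0$. Let $\lambda$ be a minimal component of its support. Then $f(\lambda)$ neither crosses nor equals $\lambda$, so the two are disjoint. A small neighbourhood of $\lambda$ is then disjoint from its image. It contains an essential non-peripheral simple closed curve, whose geodesic representative contradicts the previous paragraph.
\end{proof}

\begin{corollary}\label{cor:finite}
For every link in Table~\ref{table}, the set $\A(S)$ is finite and non-empty.
\end{corollary}

\begin{proof}
In each row $a,b\geq2$, so the $\alpha_i$ are Hopf arcs. Every arc of $\A(S)$ satisfies $i(\alpha,f(\alpha))\leq1$, so it remains to check \eqref{eq:anisotropic}. This condition depends only on $\{a,b\}$, and every pair in the lower part of the table also occurs in the upper part. We may thus assume that $\partial S$ is an $ADE$ link.

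Let $V$ be the Seifert form. With suitable conventions,
\[ V(w,f_*w')=V(w',w),\qquad \langle w,w'\rangle=V(w,w')-V(w',w) \]
for $w,w'\in H_1(S,\Z)$. These identities give
\[ V(f_*w-w,\,f_*w-w)=\langle w,f_*w\rangle . \]
For an $ADE$ link, the quadratic form of $V$ is, up to sign, that of the corresponding root lattice, and so it is definite. Hence $\langle w,f_*w\rangle=0$ implies $f_*w=w$. In that case $\langle w',w\rangle=0$ for all $w'$, which means that $w$ vanishes in $H_1(\hat S,\Z)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:discs}, \ref{thm:knots} and \ref{thm:links}}\label{sec:proofs}

A Hopf band and a pair of pants contain only finitely many arcs. Together with Corollary~\ref{cor:finite}, this proves the ``if'' part of all three theorems and the last sentence of Theorem~\ref{thm:links}. The only fibre surfaces in $S^3$ with $\chi\geq0$ are the disc and the Hopf bands. From now on we assume that $\chi(S)<0$ and that $\A(S)$ is finite and non-empty.

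\begin{proof}[Proof of Theorem~\ref{thm:links}]
By Proposition~\ref{prop:reduction}, the monodromy is periodic of triangle type. If its order $N$ is $1$, then $S$ is a pair of pants. So let $N\geq2$. Then all twists are non-zero, and the suspension of $f$ extends to a Seifert fibration of $S^3$ in which the components of $\partial S$ are fibres.

By Seifert's classification \cite{Se}, this fibration is given, up to mirror image, by one of the circle actions of Section~\ref{sec:triangle}. The three special fibres include all exceptional ones, and a special fibre that is not exceptional belongs to $\partial S$. We can therefore move them to $\{x=0\}$, $\{y=0\}$ and $\{x^p=y^q\}$. After complex conjugation if necessary, $\partial S$ is the link of a polynomial \eqref{eq:F}. A regular fibre has linking number $pq+m_1q+m_2p=\pm N$ with $\partial S$. This number is at least $(p-1)(q-1)-1\geq-1$, so it equals $N$.

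Let $\Lambda\subset\R^2$ be the open cone spanned by
\[ (p+m_1,\,m_2)\qquad\text{and}\qquad(m_1,\,q+m_2). \]
Take for $a$ the right-hand side of \eqref{eq:a}; this only shifts the interval in \eqref{eq:fraction} by an integer. The linear map
\[ (\xi,\eta)\mapsto(u,j)=(r\xi+s\eta,\ q\xi+p\eta) \]
sends the two spanning vectors to $(a-1,N)$ and $(a,N)$. Proposition~\ref{prop:infinite} thus shows that
\begin{equation}\label{eq:cone}
2(q\xi+p\eta)>N\qquad\text{for all }(\xi,\eta)\in\Lambda\cap\Z^2 .
\end{equation}
Up to exchanging $x$ and $y$, there are two cases.

\smallskip
{\em Case 1: $m_1\geq m_2\geq0$.} Since $p+m_1\geq2$ and $q+m_2\geq2$, the cone contains $(1,1)$. So $2(p+q)>N$.
\begin{itemize}
\item For $(m_1,m_2)=(0,0)$, this reads $(p-2)(q-2)<4$. We obtain the knots $A_{2g}$, $E_6$ and $E_8$.
\item For $(m_1,m_2)=(1,0)$, it reads $(p-1)(q-2)<2$. So $p=1$, or $q=2$, or $(p,q)=(2,3)$. We obtain $A_{2q-1}$, $D_{p+2}$ and $E_7$.
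\item For $(m_1,m_2)=(1,1)$, it reads $(p-1)(q-1)<1$. We obtain the links $D_n$ with $n$ even.
\end{itemize}

{\em Case 2: $m_1=-1$.} Here $N=(p-1)q+m_2p$, so $p\geq2$. The first spanning vector plus $p-1$ times the second equals $(0,N)$. Hence $(0,1)\in\Lambda$, and \eqref{eq:cone} gives $2p>N$.
\begin{itemize}
\item For $m_2=1$, this reads $(p-1)q<p$, so $q=1$.
\item For $m_2=0$, it reads $(p-1)q<2p$, where $q\geq2$. So $q=2$ or $(p,q)=(2,3)$.
\item For $m_2=-1$, we may assume $p<q$ by symmetry, and the inequality reads $(p-1)q<3p$. Its solutions with $N\geq2$ are $(p,q)=(2,5)$ and $(3,4)$.
\end{itemize}
These are the links in the lower part of Table~\ref{table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
By Proposition~\ref{prop:reduction}, the piece $P$ containing $K$ is of triangle type and contains all arcs of $\A(S)$. If $P=S$, then Theorem~\ref{thm:links} applies, and the only knots it lists are the $ADE$ knots. We assume $P\neq S$ and derive a contradiction.

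The curves of $\partial P\setminus K$ sweep out incompressible tori in the complement of $K$. Each of these tori bounds the exterior of a non-trivial knot, on the side away from $K$, and $S$ meets this exterior in parallel fibre surfaces. So each curve of $\partial P\setminus K$ bounds a subsurface of $S$ that has positive genus and no other boundary. If $P$ were planar, every arc in $P$ would separate $S$. Hence $P$ is not planar, and in particular $N\geq2$.

The Seifert fibration of the mapping torus of $f$ therefore extends over $K$. The resulting Seifert manifold $M$ is the complement of the knot exteriors just mentioned. Its boundary is compressible, because $S^3$ contains no incompressible torus. So $M$ is a solid torus with at most one exceptional fibre. Of the three special points, one is $K$ and one, say $v_1$, is $\partial M$. The third must be a cone point, of some order $p\geq2$. It follows that $K$ is a regular fibre, so its twist is $\pm1/N$, and that $K$ winds $p$ times around $M$. Consequently $S\setminus P$ consists of $p$ surfaces of positive genus, which $\phi$ permutes cyclically.

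We use the polygon model with $B=K$. There are $\gcd(a,N)$ vertices over $v_1$, so $\gcd(a,N)=p$. Also $a\neq N$, as $P$ is not planar. The corners at $x=\frac14$ and $x=a+\frac14$ belong to the same vertex, and their distance in $\R/N\Z$ is a non-zero multiple of $p$. The radial segments from $K$ to these corners thus end on the boundary of the same component $\Sigma$ of $S\setminus P$. Join their ends by any arc in $\Sigma$.

Outside the collar of $K$, the image of the resulting arc consists of two other radial segments and an arc in $\phi(\Sigma)\neq\Sigma$. By Lemma~\ref{lem:hopf}, we have constructed a Hopf arc. Since $\Sigma$ has positive genus, such arcs represent infinitely many homology classes. This contradicts the finiteness of $\A(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
Let $\beta_1,\dots,\beta_n$ be disjoint Hopf arcs that cut $S$ into discs. Every essential closed curve meets one of them essentially. By Proposition~\ref{prop:reduction}, the multicurve $C$ is empty and the monodromy is periodic. So $S$ is listed in Theorem~\ref{thm:links}.

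Suppose that $S$ is a pair of pants. Deplumbing along $\beta_1$ leaves a Hopf band. The plumbing arc in that band is boundary-parallel, since $S$ would otherwise have genus one. Thus $\partial S$ is a connected sum of two Hopf links.

It remains to exclude case (c). There, the circle action runs along some components of $\partial S$ in the direction of their orientation, and along the others against it. So twists of both signs occur. The map $\phi$ preserves the left-to-right order of the arcs issuing from a boundary point, and $\phi^N$ is a product of boundary twists. Hence the sign of the twist at a component decides to which side $\phi$ turns every essential arc that starts there (compare \cite{HKM}). As Hopf arcs are alternating, each $\beta_i$ joins components with twists of the same sign. But $\partial S\cup\beta_1\cup\dots\cup\beta_n$ is connected, because $S$ is obtained from it by attaching discs. So all twists have the same sign, a contradiction.
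\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homogeneous}]
In a tree-like plumbing, each Hopf band has a spanning arc $\beta$ that misses all other bands. These arcs cut the surface into a disc. The monodromy is a product of one Dehn twist per band, and all factors but one fix $\beta$. So the pair $(\beta,\phi(\beta))$ is homeomorphic to $(\beta,T^{\pm1}(\beta))$, where $T$ is the twist along the core of the band of $\beta$. Thus $\beta$ is a Hopf arc.

For a homogeneous diagram, Seifert's algorithm yields a surface of minimal genus \cite{Cr}. If the link is fibred, this surface is its fibre $S$. Call two bands parallel if they join the same two Seifert discs. By \cite[Theorem~1]{Fu}, the Seifert graph becomes a tree when parallel edges are identified. By \cite[Proposition~5.1]{GHY}, a band that is parallel to another one can be cut by deplumbing a Hopf band. Cutting all such bands leaves a thickened forest, that is, a union of discs. So Theorem~\ref{thm:discs} applies.

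Finally, positive and alternating diagrams are homogeneous \cite{Cr}, and non-split positive braid links are fibred \cite{St}.
\end{proof}

\begin{remark}\label{rem:satellite}
The list in Theorem~\ref{thm:links} does not extend to reducible monodromies. Let $S$ be a sphere with four holes $\partial_1,\dots,\partial_4$, let $c$ separate $\partial_1,\partial_2$ from $\partial_3,\partial_4$, and set
\[ \phi=T_{\partial_1}T_{\partial_2}^{-2}\,T_{\partial_3}T_{\partial_4}^{-1}\,T_c^{\,n}. \]
The part of this open book that contains $\partial_3$ and $\partial_4$ is a solid torus with meridian $c$. The manifold is therefore the one obtained by capping $c$ with a disc. This gives the open book of the negative Hopf band, so the manifold is $S^3$. For large $|n|$, an arc that crosses $c$ essentially meets its image more than once. Only two non-separating arcs avoid $c$. The one from $\partial_1$ to $\partial_2$ preserves fibredness, and the one from $\partial_3$ to $\partial_4$ does not. So $\A(S)$ has exactly one element.
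\end{remark}

\end{document}
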